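\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb R}
\newcommand\ep{\varepsilon}
\newcommand\jx{\langle\xi\rangle}
\newcommand\cB{\mathcal B}
\DeclareMathOperator{\order}{order}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Decay of dissipative Boussinesq systems]
{A Short Proof of the Decay Rates for Dissipative Boussinesq Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Goubet on the $t^{-1/4}$ decay
of damped Boussinesq systems for two-way water waves. An exact identity shows
that each Fourier mode is damped at a rate comparable to one explicit rational
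function of the frequency. The linear theorem and the classification of the
systems are read from this function. The $L^2$ and $L^\infty$ decay of small
nonlinear solutions then follow from a single bilinear estimate.
\end{abstract}

\maketitle

\section{Introduction}

Long waves of small amplitude in a channel of constant depth are described by
the KdV or the BBM equation as long as they travel in one direction. For waves
that travel both ways, Bona, Chen and Saut \cite{BCS02,BCS04} introduced a
four-parameter family of Boussinesq systems. With damping included, these are
\begin{equation}\label{abcd}
\begin{split}
&\eta_t+u_x+(\eta u)_x+au_{xxx}-b\eta_{xxt}=\nu\eta_{xx},\\
&u_t+\eta_x+uu_x+c\eta_{xxx}-du_{xxt}=u_{xx},
\end{split}
\end{equation}
where $x\in\R$, $\eta$ is the elevation of the surface and $u$ is a horizontal
velocity. The dissipation is called \emph{complete} if $\nu=1$ and
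\emph{partial} if $\nu=0$. We always assume
\[
(C0)\qquad a+b+c+d=\tfrac13,\quad c+d\ge0,
\]
together with one of the two conditions
\[
(C1)\quad b,d\ge0,\ \ a,c\le0,\qquad\qquad
(C2)\quad b,d\ge0,\ \ a=c>0.
\]

For the damped one-way equations, Amick, Bona and Schonbek \cite{ABS89} showed
that solutions with integrable data decay in $L^2$ like $t^{-1/4}$. Chen and
Goubet \cite{CG07} carried this rate over to \eqref{abcd}. Call a system
\emph{exceptional} if
\[
\nu=a=c=0\quad\text{and}\quad b>0,
\]
and let $H$ be the Fourier multiplier with symbol
$\big(\frac{(1-a\xi^2)(1+d\xi^2)}{(1-c\xi^2)(1+b\xi^2)}\big)^{1/2}$.
Their main result is the following (see Remark \ref{dictionary} for their way of
writing the hypothesis).

\begin{thm}[{\cite[Theorem 3.9]{CG07}}]\label{main}
If the system is not exceptional, every solution of the linearization of
\eqref{abcd} with $(\eta_0,Hu_0)\in L^1\cap L^2$ satisfies
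\[
\|(\eta,Hu)(t)\|_{L^2_x}\le Ct^{-1/4},\qquad t>0.
\]
\end{thm}

They also sorted the systems into a KdV--Burgers class and a BBM--Burgers class
according to the damping of high frequencies. For the nonlinear systems with
small data they obtained the rates $t^{-1/4}$ in $L^2$ and $t^{-1/2}$ in
$L^\infty$.

The proof in \cite{CG07} puts the $2\times2$ symbol $A(\xi)$ in triangular form
and treats real and complex eigenvalues separately. It then goes through low,
middle and high frequencies, the last of these case by case in $\nu$ and in the
dispersive constants. The aim of this article is to replace that analysis by one
inequality,
\begin{equation}\label{key}
e^{-3\rho t}\le\|e^{-tA}\|\le\sqrt3\,e^{-\rho t/3},
\qquad \frac1\rho=\frac1{\tr A}+\frac{\tr A}{\det A},
\end{equation}
which holds for every system and every frequency. Theorem \ref{main} needs only
the upper bound. Its proof is a two-line identity, with no eigenvalues, no
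distinction of regimes and no parameter to adjust. Since $\rho$ is an explicit
rational function of $\xi$, it then remains to locate its zeros and to count
degrees.

The tools are classical. Lyapunov functions for single Fourier modes go back at
least to Umeda, Kawashima and Shizuta \cite{UKS84}; see \cite{IN12} for damped
wave equations. In that method one adds to the energy a cross term with a small
weight, which has to be fitted to the frequency. For diagonalizable $2\times2$
matrices, optimal Lyapunov functions are built from eigenvectors in \cite{AAS}.
We use instead the closed-form solution of the $2\times2$ Lyapunov equation in
terms of trace and determinant, familiar from the stationary variance of a planar
Ornstein--Uhlenbeck process \cite[\S4.4]{Gardiner}. The point here is that, once
a multiple of the energy is added, it is comparable to a multiple of the energy
with absolute constants. The change of variable by $H$ comes from \cite{BCS04},
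and the time-weighted fixed point argument is that of Kato \cite{Kato84}, in the
form used in \cite{CG07}. No result of \cite{CG07} is used in the proofs.

Section \ref{sec2} proves \eqref{key}. In Section \ref{sec3} we deduce Theorem
\ref{main}, the classification, and the absence of any decay rate for
exceptional systems. Section \ref{sec4} treats all the nonlinear systems of
\cite[Theorems 4.2 and 4.4]{CG07} by one bilinear estimate. In Section
\ref{sec5} the same estimate gives their $L^\infty$ decay, without
differentiating the equation.

We end with some notations. The Fourier transform is
$\widehat g(\xi)=\frac1{2\pi}\int e^{-ix\xi}g\,dx$, so that products become
convolutions. Norms in $x$ carry a subscript $x$, while $\|\cdot\|_p$ is the
norm of $L^p_\xi$. Vectors carry the Euclidean norm and matrices the operator
norm. We write $\jx=(1+\xi^2)^{1/2}$, and $\{r\}=1$ if $r\ne0$, $\{0\}=0$. A
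function has \emph{order} $m$ if it is comparable to $|\xi|^m$ for large $|\xi|$.
The positive constants $C$ and $\beta$ depend only on the system and may change
from line to line.

\section{Notations and a matrix estimate}\label{sec2}

\subsection{The symbol of the system}
Put
\begin{gather*}
B_1=1+b\xi^2,\qquad B_2=1+d\xi^2,\\
\omega_1=\frac{1-a\xi^2}{B_1},\qquad \omega_2=\frac{1-c\xi^2}{B_2},\qquad
\alpha=\frac{\xi^2}{B_1},\qquad \ep=\frac{\xi^2}{B_2}.
\end{gather*}
The symbol $H=(\omega_1/\omega_2)^{1/2}$, which under (C2) means
$(B_2/B_1)^{1/2}$, is continuous and positive. Its order is
$h=\{a\}+\{d\}-\{b\}-\{c\}$. With $k=\xi\omega_1/H=\xi H\omega_2$ and
$Y=(\widehat\eta,H\widehat u)$, the linearized system becomes
\begin{equation}\label{lin}
Y_t+AY=0,\qquad A=\begin{pmatrix}\nu\alpha&ik\\ ik&\ep\end{pmatrix}.
\end{equation}
Since $k$ is real, every solution satisfies
\begin{equation}\label{energy}
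\frac d{dt}|Y|^2=-2\nu\alpha|Y_1|^2-2\ep|Y_2|^2\le0 .
\end{equation}
For $\xi\ne0$ we set
\[
\tau=\tr A=\nu\alpha+\ep>0,\qquad \delta=\det A=\nu\alpha\ep+k^2\ge0,\qquad
\rho=\frac{\tau\delta}{\tau^2+\delta}.
\]

\subsection{Linear algebra}

\begin{lem}\label{matrix}
For all $\xi\ne0$ and $t\ge0$,
\[
e^{-3\rho t}\le\|e^{-tA}\|\le\sqrt3\,e^{-\rho t/3}.
\]
\end{lem}

\begin{proof}
Let $Y$ solve \eqref{lin} and put
\[
Z=Y_t+\tau Y=(\tau I-A)Y=\begin{pmatrix}\ep&-ik\\-ik&\nu\alpha\end{pmatrix}Y .
\]
As $(\tau I-A)A=\delta I$, we have $Z_t=-\delta Y$ and $Y_t=Z-\tau Y$. Hence
\[
\frac d{dt}\big(|Z|^2+\delta|Y|^2\big)
=-2\delta\re(Z^*Y)+2\delta\re\big(Y^*(Z-\tau Y)\big)=-2\tau\delta|Y|^2 .
\]
Let $W=|Z|^2+(\tau^2+\delta)|Y|^2$. By the last identity and \eqref{energy},
$W_t\le-2\tau\delta|Y|^2$. Also
$|Z|^2\le(\ep^2+\nu^2\alpha^2+2k^2)|Y|^2\le2(\tau^2+\delta)|Y|^2$, so that
\[
(\tau^2+\delta)|Y|^2\le W\le3(\tau^2+\delta)|Y|^2 .
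\]
Thus $W_t\le-\frac23\rho W$ and $|Y(t)|^2\le3e^{-2\rho t/3}|Y(0)|^2$. This is
the upper bound.

For the lower bound, let $r_1\le r_2$ be the real parts of the eigenvalues of
$A$. The eigenvalues are real or conjugate, so $r_1+r_2=\tau$ and
$r_1r_2\le\delta$. If $r_1>0$, then
\[
\frac1\rho=\frac1\tau+\frac\tau\delta\le\frac1\tau+\frac1{r_1}+\frac1{r_2}
\le\frac3{r_1}.
\]
So $r_1\le3\rho$ in all cases, and $\|e^{-tA}\|\ge e^{-r_1t}\ge e^{-3\rho t}$.
\end{proof}

\section{Decay rate of the linearized systems}\label{sec3}

\subsection{Frequency analysis}
Since $k^2=\xi^2\omega_1\omega_2$, the definitions give
\begin{equation}\label{rho}
\frac1\rho=\frac1\tau+\frac\tau\delta
=\frac{B_1B_2}{\xi^2(B_1+\nu B_2)}
+\frac{B_1+\nu B_2}{\nu\xi^2+(1-a\xi^2)(1-c\xi^2)} .
\end{equation}
Let $\Sigma=\{0,\pm a^{-1/2}\}$ if $\nu=0$ and (C2) holds, and let $\Sigma$
consist of the origin alone otherwise.

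\begin{pro}\label{lower}
If the system is not exceptional, then for all $\xi\neq0$
\[
\rho(\xi)\ge\beta\min\big(1,\dist(\xi,\Sigma)^2\big).
\]
\end{pro}

\begin{proof}
The last denominator in \eqref{rho} is at least $1$ under (C1), and equals
$\nu\xi^2+(1-a\xi^2)^2$ under (C2). So the real poles of the rational function
$1/\rho$ are the points of $\Sigma$, and they are double. The first fraction is
bounded at infinity. So is the second, unless its denominator is constant and
its numerator is not, which is the exceptional case. Therefore
$1/\rho\le C\max(1,\dist(\xi,\Sigma)^{-2})$.
\end{proof}

As in \cite{CG07}, a system is in the \emph{KdV--Burgers class} if
$\|e^{-tA}\|\le Ce^{-\beta\xi^2t}$ for all large $|\xi|$ and all $t\ge0$. It is
in the \emph{BBM--Burgers class} if this fails but the bound $Ce^{-\beta t}$
holds. By Lemma \ref{matrix}, the class is decided by the order of $\rho$.

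\begin{pro}\label{classes}
The order of $\rho$ is
\begin{itemize}
\item $2$ (KdV--Burgers class) if $ac\ne0$ and either $d=0$ or $(\nu,b)=(1,0)$;
\item $-2$ (neither class) if the system is exceptional;
\item $0$ (BBM--Burgers class) in all other cases.
\end{itemize}
\end{pro}

\begin{proof}
Both fractions in \eqref{rho} are positive at infinity, so the order of $1/\rho$
is the larger of their orders. The first has order $-2$ if $d=0$ or
$(\nu,b)=(1,0)$, and order $0$ otherwise. The second has order
$2\{b+\nu d\}-2\max(\nu,\{a\}+\{c\})$. This number is $2$ in the exceptional
case, at most $0$ otherwise, and at most $-2$ if $ac\ne0$. Finally, if both
orders were negative with $ac=0$, we would have $b+\nu d=0$ and then $b=d=0$.
But for $b=d=0$, (C0) rules out (C1) and forces $a=c=\frac16$.
\end{proof}

\begin{rmk}\label{dictionary}
In \cite{CG07} the conditions are written with $\sigma=(\omega_1\omega_2)^{1/2}$.
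One has $\order\sigma=\{a\}+\{c\}-\{b\}-\{d\}$ and $\order\ep=2-2\{d\}$. The case
excluded there, $\nu=0$ and $\order\sigma\le-2+\frac12\order\ep$, therefore reads
$\nu=0$ and $\{a\}+\{c\}<\{b\}$, which is the exceptional case. Likewise, under
(C0), the first case of Proposition \ref{classes} is $\order\sigma\ge1$ when
$\nu=1$, and $\order\sigma\ge2-\frac12\order\ep$ when $\nu=0$.
\end{rmk}

\subsection{Decay for the linearized systems}

\begin{thm}\label{linear}
If the system is not exceptional, then for $p=1,2$ and $t\ge0$,
\begin{equation}\label{lindecay}
\|e^{-tA}Y_0\|_p\le C(1+t)^{-\frac1{2p}}\big(\|Y_0\|_p+\|Y_0\|_\infty\big).
\end{equation}
In particular
$\|(\eta,Hu)(t)\|_{L^2_x}\le C(1+t)^{-1/4}\|(\eta_0,Hu_0)\|_{L^1_x\cap L^2_x}$,
and Theorem \ref{main} holds.
\end{thm}

\begin{proof}
By Lemma \ref{matrix} and Proposition \ref{lower},
\[
\|e^{-tA(\xi)}\|\le Ce^{-\beta t}+C\sum_{z\in\Sigma}e^{-\beta t(\xi-z)^2}.
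\]
Each Gaussian has $L^p_\xi$ norm $Ct^{-1/(2p)}$, so
\[
\|e^{-tA}Y_0\|_p\le Ce^{-\beta t}\|Y_0\|_p+Ct^{-\frac1{2p}}\|Y_0\|_\infty .
\]
This gives \eqref{lindecay} for $t\ge1$. For $t\le1$ use $\|e^{-tA}\|\le\sqrt3$.
The last assertion follows from Plancherel's theorem and
$\|\widehat g\|_\infty\le\|g\|_{L^1_x}$.
\end{proof}

Note that $\|Hu\|_{L^2_x}$ is equivalent to the Sobolev norm of $u$ of index $h$.
The hypothesis of the theorem cannot be dropped.

\begin{pro}\label{slow}
Let the system be exceptional, and let $\gamma(t)>0$ tend to $0$ as $t\to\infty$.
Then some solution with $(\eta_0,Hu_0)\in L^1\cap L^2$ satisfies
$\limsup_{t\to\infty}\|(\eta,Hu)(t)\|_{L^2_x}/\gamma(t)=\infty$.
\end{pro}

\begin{proof}
Let $S(t)$ map $(\eta_0,Hu_0)$ to $(\eta,Hu)(t)$. Take a real Schwartz function
$\phi$ with $\|\phi\|_{L^2_x}=1$ and put
$\phi_\lambda(x)=\lambda^{1/2}\phi(\lambda x)$. As $\lambda\to\infty$, we have
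$\|\phi_\lambda\|_{L^1_x}+\|\phi_\lambda\|_{L^2_x}\to1$. Since $\rho$ tends to
$0$ at infinity, Lemma \ref{matrix} gives, for fixed $t$,
\[
\|S(t)(\phi_\lambda,0)\|_{L^2_x}^2+\|S(t)(0,\phi_\lambda)\|_{L^2_x}^2
\ge2\pi\int e^{-6t\rho(\lambda\xi)}|\widehat\phi(\xi)|^2d\xi\longrightarrow1 .
\]
So $S(t):L^1\cap L^2\to L^2$ has norm at least $2^{-1/2}$ for every $t$. Apply
the uniform boundedness principle to $S(t)/\gamma(t)$, $t=1,2,\dots$
\end{proof}

\section{Nonlinear theory}\label{sec4}

\subsection{An abstract result}
In this subsection $A$ is any measurable matrix symbol for which
$\|e^{-tA(\xi)}\|$ is bounded in $t\ge0$ and $\xi$. Then $e^{-tA}$ is a strongly
continuous semigroup on $L^1_\xi$ and on $L^2_\xi$. Consider
\begin{equation}\label{abstract}
f_t+Af=N(f,f),\qquad f(0)=f_0,
\end{equation}
with $N$ bilinear. The hypothesis on $N$, for $p=1$ or $p=2$, is
\begin{equation}\label{hyp}
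\|e^{-tA}N(f,g)\|_p\le Kt^{-3/4}\|f\|_2\|g\|_p,\qquad t>0 .
\end{equation}
Set
\[
\ell(t)=e^{-tA}f_0,\qquad
\cB(f,g)(t)=\int_0^te^{-sA}N\big(f(t-s),g(t-s)\big)\,ds .
\]
A \emph{mild solution} is a continuous $L^2_\xi$-valued function with
$f=\ell+\cB(f,f)$. Let $E_p$ be the Banach space of continuous
$f:[0,\infty)\to L^p_\xi$ for which
$\|f\|_{E_p}=\sup_t(1+t)^{1/(2p)}\|f(t)\|_p$ is finite. For $p=1,2$,
\[
\int_0^t(t-s)^{-\frac34}(1+s)^{-\frac14-\frac1{2p}}\,ds\le C(1+t)^{-\frac1{2p}} .
\]
Indeed the integral is at most $4$ if $t\le1$; for $t\ge1$, replace $1+s$ by $s$
and rescale. Hence \eqref{hyp} implies, with $K_1=CK$,
\begin{equation}\label{bil}
\|\cB(f,g)\|_{E_p}\le K_1\|f\|_{E_2}\|g\|_{E_p},
\end{equation}
the continuity of $\cB(f,g)$ in $t$ following from dominated convergence.

\begin{thm}\label{fixed}
Assume \eqref{hyp} for $p=2$ and $\|\ell\|_{E_2}\le1/(8K_1)$. Then
\eqref{abstract} has a global mild solution with $\|f\|_{E_2}\le2\|\ell\|_{E_2}$.
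Any mild solution with the same data coincides with it.
\end{thm}

\begin{proof}
Let $R=2\|\ell\|_{E_2}$, so that $K_1R\le\frac14$. By \eqref{bil}, the map
$f\mapsto\ell+\cB(f,f)$ sends the closed ball of radius $R$ in $E_2$ into itself,
with Lipschitz constant $2K_1R\le\frac12$. Its fixed point is the solution.

Suppose two mild solutions are bounded by $R'$ in $L^2_\xi$ on $[0,T]$ and agree
on $[0,t_0]$. By \eqref{hyp}, the supremum $D$ of their distance on
$[t_0,t_0+\theta]\cap[0,T]$ satisfies $D\le8KR'\theta^{1/4}D$. So $D=0$ for a
$\theta>0$ independent of $t_0$, and the solutions agree on $[0,T]$.
\end{proof}

\begin{rmk}
This contains \cite[Theorem 4.1]{CG07}, where the nonlinear term is
$\partial_xF(v)$ with $F$ quadratic. Besides the linear decay, it is assumed there
that for some $\xi_0\in(0,\infty]$ the norm $\|e^{-tA}\|$ is at most
$Ce^{-\beta\xi^2t}$ for $|\xi|\le\xi_0$ and at most $Ce^{-\beta t}$ for
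$|\xi|>\xi_0$, and that
\[
\sup_{|\xi|\le\xi_0}|\widehat{F(v)}|+\|\xi\widehat{F(v)}\|_{L^2(|\xi|>\xi_0)}
\le C\|v\|_{L^2_x}^2 .
\]
These give
$\|e^{-tA}\xi\widehat{F(v)}\|_2\le C(t^{-3/4}+e^{-\beta t})\|v\|^2_{L^2_x}$,
and \eqref{hyp} with $p=2$ follows by polarization.
\end{rmk}

\subsection{Application to weakly dispersive and KdV--Burgers systems}
The nonlinear systems treated in \cite[Theorems 4.2 and 4.4]{CG07} are those
satisfying one of the following conditions.
\begin{itemize}
\item[(W)] $b,d>0$, and either $\nu=1$, or $\nu=0$ and $\min(a,c)<0$.
\item[(K)] $\nu=1$, $ac\ne0$ and $bd=0$ (the KdV--Burgers class with complete
dissipation).
\end{itemize}
None of them is exceptional, and $\Sigma$ is the origin. By Propositions
\ref{lower} and \ref{classes},
\begin{equation}\label{WK}
\rho\ge\beta\min(1,\xi^2)\ \text{ under (W)},\qquad
\rho\ge\beta\xi^2\ \text{ under (K)}.
\end{equation}

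Put $m_1=\max(1,1/H)$ and $m_2=Hm_1=\max(1,H)$. Then $m_n\ge1$ is comparable to
$\jx^{j_n}$, where $j_1=\max(-h,0)$ and $j_2=\max(h,0)$. Under (W) we have
$h=\{a\}-\{c\}$. Under (K) we have $h=\{d\}-\{b\}$, so $j_1=\{b\}$ and
$j_2=\{d\}$. In both cases each $j_n$ is $0$ or $1$.

The unknown $f=m_1Y=(m_1\widehat\eta,m_2\widehat u)$ turns \eqref{abcd} into
\eqref{abstract}, with the matrix $A$ of \eqref{lin} and
\[
N_n(f,g)=-\frac{i\xi}{n}\,\frac{m_n}{B_n}
\Big(\frac{f_n}{m_n}*\frac{g_2}{m_2}\Big),\qquad n=1,2 .
\]

\begin{lem}\label{nonlin}
Under (W) or (K), the estimate \eqref{hyp} holds for $p=1$ and $p=2$.
\end{lem}

\begin{proof}
Lemma \ref{matrix} and \eqref{WK} give
\begin{equation}\label{mult}
\|e^{-tA}\|\,\frac{|\xi|m_n}{B_n}\le C|\xi|e^{-\beta\xi^2t}
+Ce^{-\beta t}\jx^{j_n-1}.
\end{equation}
Indeed, under (K) the quotient $m_n/B_n$ is bounded and the first term is enough.
Under (W) the quotient is comparable to $\jx^{j_n-2}$; the first term covers
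$|\xi|\le1$ and the second covers $|\xi|\ge1$.

Let $\varphi=f_n/m_n$ and $\psi=g_2/m_2$, so that $|\varphi|\le|f|$ and
$|\psi|\le|g|$. For $p=1,2$, the inequalities of H\"older and Young give
\[
\|\chi\cdot(\varphi*\psi)\|_p\le\|\chi\|_2\|\varphi\|_2\|\psi\|_p .
\]
This handles the first term of \eqref{mult}, because
$\|\xi e^{-\beta\xi^2t}\|_2=Ct^{-3/4}$. In the second term
$e^{-\beta t}\le Ct^{-3/4}$. If $j_n=0$, take $\chi=\jx^{-1}\in L^2$. If $j_n=1$,
then $1/m_n\in L^2$ and
$\|\varphi*\psi\|_p\le\|\varphi\|_1\|\psi\|_p\le C\|f\|_2\|g\|_p$.
\end{proof}

As in \cite{CG07}, let $v=(\eta,Hu)$ if $h\ge0$ and $v=(H^{-1}\eta,u)$ if $h=-1$.
Then $|f|$ and $|\widehat v|$ are comparable, so
$\|f_0\|_2+\|f_0\|_\infty\le C\|v_0\|_{L^1_x\cap L^2_x}$.

\begin{thm}\label{L2}
Assume (W) or (K). There is $\kappa>0$ such that, if
$\|v_0\|_{L^1_x\cap L^2_x}\le\kappa$, then \eqref{abcd} has a unique global mild
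solution, and
\[
\|\eta(t)\|_{H^{j_1}_x}+\|u(t)\|_{H^{j_2}_x}
\le C(1+t)^{-1/4}\|v_0\|_{L^1_x\cap L^2_x}.
\]
Thus the decay holds in $L^2\times L^2$, $L^2\times H^1$ or $H^1\times L^2$
according as $h=0$, $1$ or $-1$.
\end{thm}

\begin{proof}
By \eqref{lindecay}, $\|\ell\|_{E_2}\le C\|v_0\|_{L^1_x\cap L^2_x}$. Choose
$\kappa$ with $C\kappa\le1/(8K_1)$, and apply Lemma \ref{nonlin} and Theorem
\ref{fixed}. The left side of the estimate is comparable to $\|f(t)\|_2$. The
iteration preserves the symmetry $f(t,-\xi)=\overline{f(t,\xi)}$, so real data
give real solutions.
\end{proof}

\section{The $L^\infty_x$ decay rate}\label{sec5}

The next statement is \cite[Theorem 5.1]{CG07} for the systems \eqref{abcd}. The
argument there rests on an additional estimate for the derivative of the
nonlinear term, noted for the weakly dispersive and KdV--KdV systems. Here the
case $p=1$ of Lemma \ref{nonlin} is enough, and all the systems (W) and (K) are
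covered.

\begin{thm}\label{Linfty}
In Theorem \ref{L2}, assume also that $\widehat v_0\in L^1_\xi$, which is the
case if $v_0\in H^1_x$. No smallness is required of this norm. Then
\[
\|v(t)\|_{L^\infty_x}+\|(\eta,u)(t)\|_{L^\infty_x}
\le C(1+t)^{-1/2}\big(\|\widehat v_0\|_1+\|v_0\|_{L^1_x}\big).
\]
\end{thm}

\begin{proof}
By \eqref{lindecay}, $\|\ell\|_{E_1}\le C(\|\widehat v_0\|_1+\|v_0\|_{L^1_x})$.
The iterates $f^{(0)}=\ell$, $f^{(q+1)}=\ell+\cB(f^{(q)},f^{(q)})$ converge to $f$
in $E_2$ and satisfy $K_1\|f^{(q)}\|_{E_2}\le\frac14$. By \eqref{bil} with $p=1$,
\[
\|f^{(q+1)}\|_{E_1}\le\|\ell\|_{E_1}+\tfrac14\|f^{(q)}\|_{E_1},
\]
so $\|f^{(q)}\|_{E_1}\le2\|\ell\|_{E_1}$ for every $q$. For fixed $t$, a
subsequence of $f^{(q)}(t)$ converges to $f(t)$ almost everywhere. Fatou's lemma
gives $\|f(t)\|_1\le2(1+t)^{-1/2}\|\ell\|_{E_1}$. Since $|\widehat v|$,
$|\widehat\eta|$ and $|\widehat u|$ are at most $C|f|$, Fourier inversion
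completes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AAS}
F.~Achleitner, A.~Arnold and B.~Signorello,
\emph{On optimal decay estimates for ODEs and PDEs with modal decomposition},
arXiv:1802.00767.

\bibitem{ABS89}
C.~J. Amick, J.~L. Bona and M.~E. Schonbek,
\emph{Decay of solutions of some nonlinear wave equations},
J. Differential Equations \textbf{81} (1989), 1--49.

\bibitem{BCS02}
J.~L. Bona, M.~Chen and J.-C. Saut,
\emph{Boussinesq equations and other systems for small-amplitude long waves in
nonlinear dispersive media. I. Derivation and linear theory},
J. Nonlinear Sci. \textbf{12} (2002), 283--318.

\bibitem{BCS04}
J.~L. Bona, M.~Chen and J.-C. Saut,
\emph{Boussinesq equations and other systems for small-amplitude long waves in
nonlinear dispersive media. II. The nonlinear theory},
Nonlinearity \textbf{17} (2004), 925--952.

\bibitem{CG07}
M.~Chen and O.~Goubet,
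\emph{Long-time asymptotic behavior of dissipative Boussinesq systems},
Discrete Contin. Dyn. Syst. \textbf{17} (2007), 509--528.
Statement numbers refer to arXiv:math/0607708.

\bibitem{Gardiner}
C.~W. Gardiner,
\emph{Handbook of Stochastic Methods}, 2nd ed., Springer, Berlin, 1985.

\bibitem{IN12}
R.~Ikehata and M.~Natsume,
\emph{Energy decay estimates for wave equations with a fractional damping},
Differential Integral Equations \textbf{25} (2012), 939--956.

\bibitem{Kato84}
T.~Kato,
\emph{Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with
applications to weak solutions}, Math. Z. \textbf{187} (1984), 471--480.

\bibitem{UKS84}
T.~Umeda, S.~Kawashima and Y.~Shizuta,
\emph{On the decay of solutions to the linearized equations of
electro-magneto-fluid dynamics}, Japan J. Appl. Math. \textbf{1} (1984), 435--457.

\end{thebibliography}

\end{document}
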